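\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\Kl}{\dot{\mathcal{K}}^{p,q}_{\omega,\zero}(\rn)}
\newcommand{\Kg}{\dot{\mathcal{K}}^{p,q}_{\omega}(\rn)}

\begin{document}

\title{\bf A Necessary and Sufficient Condition for Atomic Characterizations of Hardy Spaces Associated with Ball Quasi-Banach Function Spaces, with Applications to Generalized Herz Spaces}
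\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To an arbitrary ball quasi-Banach function space $X$ on $\rn$ we attach two indices, $\delta_X$ and $r_X$. We prove that the Hardy space $H_X(\rn)$ is characterized by $L^r$-atoms with vanishing moments up to order $d$ if and only if $d+1>\delta_X$ and either $r=\infty$ or $r>r_X$. No maximal inequality, convexity, or associate space is assumed. We deduce that the Fefferman--Stein vector-valued inequality is superfluous for bounded atoms, and that it is necessary and sufficient for some finite $r$ to be admissible. As an application, we find the exact range of the atomic characterization for Hardy spaces associated with local generalized Herz spaces, and with global ones of Morrey type. This range does not depend on the outer exponent $q$.
\end{abstract}

\section{Introduction}

Atomic decompositions have been a basic tool in the theory of Hardy spaces since the work of Coifman \cite{Coi} and Latter \cite{Lat} on $H^p(\rn)$. Str\"omberg and Torchinsky \cite{ST} extended them to doubling weights, measuring the coefficients through the function $\sum_j\lambda_j\one_{B_j}$. Nakai and Sawano \cite{NS} and Cruz-Uribe and Wang \cite{CW} did the same for bounded variable exponents. In 2017, Sawano et al.\ \cite{SHYY} introduced the Hardy space $H_X(\rn)$ of a ball quasi-Banach function space $X$ and identified it with an atomic space,
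\begin{equation}\label{main}
H_X(\rn)=H^{X,r,d,s}(\rn)\quad\text{with equivalent quasi-norms};
\end{equation}
see Definition \ref{dH} below. They assumed the Fefferman--Stein inequality
\begin{equation}\label{FS}
\bigg\|\Big\{\sum_j[\cm^{(\theta)}f_j]^s\Big\}^{1/s}\bigg\|_X
\le C\bigg\|\Big(\sum_j|f_j|^s\Big)^{1/s}\bigg\|_X
\end{equation}
with $0<\theta<s\le1$ and $d\ge\lfloor n(1/\theta-1)\rfloor$. They also required $X^{1/s}$ to be a ball Banach function space on whose associate space $\cm^{((r/s)')}$ is bounded. In 2022, Li, Yang, and Huang \cite[Theorem 4.3.16]{LYH} kept \eqref{FS} and replaced the associate space by any seminormed function space that norms $X^{1/s}$. This is the basis of their theory of Hardy spaces associated with the generalized Herz spaces of Rafeiro and Samko \cite{RS}.

The relations among such hypotheses are now well understood for Banach lattices. Extending results of Rutsky and Nieraeth (see \cite{Ni}), Sawano, Izuki, and Noi \cite{SIN} proved that the vector-valued maximal inequality on a ball Banach function space is equivalent to the boundedness of $\cm$ on the space and on its associate space. Lerner \cite{Le2} proved that the first boundedness implies the second if the space has finite concavity. Thus some of the above hypotheses follow from the others when a power of $X$ is normable. However, every space reached in this way satisfies \eqref{FS}, and the resulting conditions for \eqref{main} are only sufficient.

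The aim of this article is to decide, for every $X$, exactly when \eqref{main} holds. We define indices $\delta_X\in[0,\infty]$ and $r_X\in[1,\infty]$ in terms of nonnegative functions alone. For $r\in(1,\infty]$, $d\in\zz_+$, and $s\in(0,1]$, we prove in Theorem \ref{tmain} that
\[
\eqref{main}\text{ holds}\quad\Longleftrightarrow\quad
d+1>\delta_X\ \text{ and }\ (r=\infty\text{ or }r>r_X).
\]
In particular, \eqref{main} always fails when $d+1=\delta_X$ or $r=r_X<\infty$. To our knowledge, no necessary and sufficient condition was known in this generality, even for ball Banach function spaces. The sufficiency rests on two pointwise estimates that do not involve $X$. The necessity rests on a pointwise lower bound for grand maximal functions of sums of atoms and on two self-improvement arguments.

The article is arranged as follows. Section \ref{s2} introduces the two indices and describes $r_X$ through sums of $L^r$-normalized functions. Section \ref{s3} contains the main theorem. In Section \ref{s4}, we show that \eqref{main} holds with some finite $r$ precisely when \eqref{FS} holds with some $\theta<s$. In Section \ref{s5}, we compute the indices of generalized Herz spaces and enlarge the ranges of $d$ and $s$ in \cite[Theorems 4.3.3 and 4.3.14]{LYH}.

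We close with notation. Let $\nn:=\{1,2,\ldots\}$ and $\zz_+:=\nn\cup\{0\}$. We write $f\lesssim g$ for $f\le Cg$ with $C$ independent of the main parameters, and $f\sim g$ for $f\lesssim g\lesssim f$. Coefficients $\lambda_j$ are always nonnegative. Balls are open, and $AB$ is the concentric dilate of $B$. Cubes are half-open with edges parallel to the axes. A cube $Q$ has edge length $l(Q)$ and inscribed ball $B_Q$, so $B_Q\subset Q\subset2\sqrt nB_Q$. The $2^{kn}$ cubes obtained from $Q$ by $k$ bisections form the family $\cd_k(Q)$, and $\cd(Q):=\bigcup_{k\ge0}\cd_k(Q)$. A \emph{dyadic grid} is one of the $2^n$ families
\[
\big\{2^{-k}\big([0,1)^n+m+(-1)^k\tau\big):\ k\in\zz,\ m\in\zz^n\big\},\qquad\tau\in\{0,1/3\}^n.
\]
Every cube $Q$ lies in a cube $Q'$ of some dyadic grid with $l(Q')\le6l(Q)$; see, for instance, \cite{HP}. Finally, $\phi_t:=t^{-n}\phi(\cdot/t)$, $\cm$ is the uncentered Hardy--Littlewood maximal operator, and $\cm^{(\theta)}f:=[\cm(|f|^\theta)]^{1/\theta}$.

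\section{Two Indices of Ball Quasi-Banach Function Spaces}\label{s2}

In this section, we define $\delta_X$ and $r_X$ and establish the properties needed later. We begin with the following concept from \cite{SHYY}.

\begin{definition}
A quasi-normed linear space $X$ of measurable functions on $\rn$, with $\|f\|_X:=\infty$ for $f\notin X$, is a \emph{ball quasi-Banach function space} (BQBF space) if
\begin{enumerate}
\item[(i)] $\|f\|_X=0$ implies $f=0$ almost everywhere;
\item[(ii)] $|g|\le|f|$ almost everywhere implies $\|g\|_X\le\|f\|_X$;
\item[(iii)] $0\le f_m\uparrow f$ almost everywhere implies $\|f_m\|_X\uparrow\|f\|_X$;
\item[(iv)] $\one_B\in X$ for every ball $B$.
\end{enumerate}
For $s>0$, the BQBF space $X^{1/s}$ is defined by $\|f\|_{X^{1/s}}:=\||f|^{1/s}\|_X^s$.
\end{definition}

Elements of $X$ are finite almost everywhere. By (iii), the inequalities below for finite sums of nonnegative functions extend to countable sums, and we use this without comment. By the Aoki--Rolewicz theorem, there is a $\mu\in(0,1]$ such that
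\begin{equation}\label{AR}
\Big\|\sum_j|f_j|\Big\|_X^\mu\le4\sum_j\|f_j\|_X^\mu.
\end{equation}

For a measurable function $F$ and a cube $P$, let $e_P(F):=\operatorname{ess\,inf}_P|F|$. For $k\in\zz_+$, let
\[
\ce_kF(x):=\sup_Q\,2^{-kn}\sum_{P\in\cd_k(Q)}e_P(F),
\]
where $Q$ runs over all cubes whose interior contains $x$.

\begin{definition}
Let $X$ be a BQBF space, and let $\inf\emptyset:=\infty$.
\begin{enumerate}
\item[(i)] The index $\delta_X$ is the infimum of all $\delta\in[0,\infty)$ for which there is a $C$ such that, for all $k\in\zz_+$ and $F\in X$,
\begin{equation}\label{ddelta}
\|\ce_kF\|_X\le C2^{k\delta}\|F\|_X.
\end{equation}
\item[(ii)] The index $r_X$ is the infimum of all $\rho\in[1,\infty)$ for which there is a $C$ such that
\begin{equation}\label{dr}
\Big\|\sum_j\lambda_j\one_{E_j}\Big\|_X\le C\eta^{1/\rho}\Big\|\sum_j\lambda_j\one_{B_j}\Big\|_X
\end{equation}
for all $\eta\in(0,1]$ and all finite families of coefficients $\lambda_j$, balls $B_j$, and measurable sets $E_j\subset B_j$ with $|E_j|\le\eta|B_j|$.
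\end{enumerate}
\end{definition}

A scalar maximal inequality is enough to control the first index.

\begin{proposition}\label{pscalar}
If $\theta\in(0,1]$ and $\cm^{(\theta)}$ is bounded on $X$, then $\delta_X\le n(1/\theta-1)$.
\end{proposition}

\begin{proof}
For every cube $Q$,
\[
\sum_{P\in\cd_k(Q)}e_P(F)\le\Big\{\sum_{P\in\cd_k(Q)}[e_P(F)]^\theta\Big\}^{1/\theta}
\le\Big(\frac{2^{kn}}{|Q|}\int_Q|F|^\theta\Big)^{1/\theta}.
\]
Hence $\ce_kF\lesssim2^{kn(1/\theta-1)}\cm^{(\theta)}F$.
\end{proof}

An \emph{$r$-block} on a ball or cube $B$ is a function $b\ge0$ that vanishes outside $B$ and satisfies $\|b\|_{L^r}\le|B|^{1/r}$. The second index has the following description.

\begin{theorem}\label{tblock}
Let $X$ be a BQBF space, $r\in(1,\infty)$, and $s\in(0,1]$. Consider the inequality
\begin{equation}\label{block}
\Big\|\sum_j\lambda_jb_j\Big\|_X\le C\bigg\|\Big(\sum_j\lambda_j^s\one_{B_j}\Big)^{1/s}\bigg\|_X
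\end{equation}
for all finite families of coefficients $\lambda_j$ and $r$-blocks $b_j$ on balls $B_j$.
\begin{enumerate}
\item[\rm(i)] If $r>r_X$, then \eqref{block} holds.
\item[\rm(ii)] If \eqref{block} holds and $\delta_X<\infty$, then $r>r_X$.
\end{enumerate}
\end{theorem}

The proof needs three lemmas. The first two are the classical Whitney and Calder\'on--Zygmund decompositions; see \cite[Chapters I and IV]{St}.

\begin{lemma}\label{lW}
Let $\Omega\subsetneq\rn$ be open. There are at most countably many balls $W_\nu=B(z_\nu,R_\nu)$ with $R_\nu=\frac12\operatorname{dist}(z_\nu,\Omega^\complement)$ such that $\Omega=\bigcup_\nu\frac14W_\nu$ and $\sum_\nu\one_{W_\nu}\le C\one_\Omega$. Moreover, $\one_\Omega=\sum_\nu\zeta_\nu$, where $0\le\zeta_\nu\le\one_{\frac12W_\nu}$ and $\zeta_\nu$ has Lipschitz constant at most $C/R_\nu$. Here $C$ depends only on $n$.
\end{lemma}

\begin{lemma}\label{lCZ}
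Let $Q$ be a cube, $K\in\nn$, and $E\subset Q$ with $|E|\le2^{-K}|Q|$. For $1\le k\le K$, let $\cc_k$ consist of the maximal cubes $P\in\cd(Q)$ with $|E\cap P|>2^{-k}|P|$, and let $O_k$ be their disjoint union. Then $O_1\subset\cdots\subset O_K\subset Q$, $|E\setminus O_1|=0$, $|O_k|\le2^{k-K}|Q|$, and $|E\cap P|\le2^{n-k}|P|$ for all $P\in\cc_k$.
\end{lemma}

We say that $X$ has the \emph{dilation property} if, for each $A\ge1$,
\begin{equation}\label{dil}
\Big\|\sum_j\lambda_j\one_{AB_j}\Big\|_X\le C_{(A)}\Big\|\sum_j\lambda_j\one_{B_j}\Big\|_X.
\end{equation}
For $k\in\nn$, let $\beta_k(X)$ be the least constant such that
\[
\Big\|\sum_j\lambda_j\one_{E_j}\Big\|_X\le\beta_k(X)\Big\|\sum_j\lambda_j\one_{Q_j}\Big\|_X
\]
whenever the $Q_j$ are cubes, $E_j\subset Q_j$, and $|E_j|\le2^{-k}|Q_j|$. The next lemma uses submultiplicativity in the way familiar from Boyd indices and from Lerner and P\'erez \cite{LP}.

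\begin{lemma}\label{liter}
If $X$ has the dilation property and $\beta_K(X)\le2^{-(K+n)/\rho}$ for some $K\in\nn$ and $\rho\in[1,\infty)$, then $r_X\le\rho$.
\end{lemma}

\begin{proof}
The sequence $\beta_k:=\beta_k(X)$ is nonincreasing and at most $1$. If $E\subset Q$ and $|E|\le2^{-k-l-n}|Q|$, then, by Lemma \ref{lCZ}, $E$ has density at most $2^{-k}$ in each cube of $\cc_{k+n}$, and $O_{k+n}$ has density at most $2^{-l}$ in $Q$. Applying this to each pair $(E_j,Q_j)$ gives $\beta_{k+l+n}\le\beta_k\beta_l$. By induction, $\beta_{m(K+n)}\le\beta_K^m$, and hence $\beta_k\lesssim2^{-k/\rho}$ for all $k$. To obtain \eqref{dr}, choose $Q_j$ with $B_{Q_j}=B_j$ and use \eqref{dil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tblock}]
For (i), fix $\rho\in(r_X,r)$ and let $E_{j,k}:=\{b_j>2^k\}$. Then $|E_{j,k}|\le2^{-kr}|B_j|$ and $b_j\le\one_{B_j}+\sum_{k\ge0}2^{k+1}\one_{E_{j,k}}$. Since $\sum_k2^{k(1-r/\rho)\mu}<\infty$, \eqref{AR} and \eqref{dr} give \eqref{block} with $s=1$, and hence with every $s\in(0,1]$.

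We prove (ii) in two steps.

\emph{Step 1) The space $X$ has the dilation property, and \eqref{block} holds with $s=1$.}
Fix $A\ge1$ and finitely many balls $B_j=B(x_j,r_j)$ and numbers $\lambda_j>0$. Let
\[
F:=\sum_j\lambda_j\one_{B_j},\qquad
\sigma_j:=\sum_{\{l:\ r_l\ge r_j,\ B_l\cap B_j\ne\emptyset\}}\lambda_l,\qquad
J_i:=\{j:\ 2^i<\sigma_j\le2^{i+1}\}.
\]
Considering a smallest ball $B_j$ with $j\in J_i$ that contains a given point, we see that
\begin{equation}\label{level}
\sum_{j\in J_i}\lambda_j\one_{B_j}\le2^{i+1}.
\end{equation}
Fix $\kappa\in\nn$ with $2^\kappa>20A\sqrt n$, and let $Q$ be the cube with center $x_j$ and edge length $20Ar_j$. Each $B_l$ counted in $\sigma_j$ contains a ball of radius $r_j$ lying in $3B_j$, and hence contains a cube of $\cd_\kappa(Q)$. Therefore $\sigma_j\le\sum_{P\in\cd_\kappa(Q)}e_P(F)$, and so
\begin{equation}\label{omega}
2^i\le2^{\kappa n}\ce_\kappa F\quad\text{on}\quad\Omega_i:=\bigcup_{j\in J_i}10AB_j.
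\end{equation}
Let $W_{i,\nu}$, with radii $R_{i,\nu}$, be the balls of Lemma \ref{lW} for $\Omega_i$. Partition $J_i$ into sets $J_{i,\nu}$ such that $x_j\in\frac14W_{i,\nu}$ for $j\in J_{i,\nu}$. For such $j$, we have $10Ar_j\le\operatorname{dist}(x_j,\Omega_i^\complement)<\frac94R_{i,\nu}$, whence $AB_j\subset W_{i,\nu}$.

Now either let $u_j:=b_j$ for all $j$, where $b_j$ is an $r$-block on $B_j$, or let $u_j:=\one_{AB_j}$ for all $j$. In both cases,
\begin{equation}\label{group}
\Big\|\sum_{j\in J_{i,\nu}}\lambda_ju_j\Big\|_{L^r}\lesssim2^i|W_{i,\nu}|^{1/r}.
\end{equation}
To see this, let all sums run over $J_{i,\nu}$. In the first case, the H\"older inequality and \eqref{level} give
\[
\int\Big(\sum\lambda_jb_j\Big)^r\le2^{(i+1)(r-1)}\sum\lambda_j\int b_j^r
\le2^{(i+1)(r-1)}\sum\lambda_j|B_j|\le2^{(i+1)r}|W_{i,\nu}|.
\]
In the second case, for $0\le g\in L^{r'}$,
\[
\int g\sum\lambda_j\one_{AB_j}\le A^n\int(\cm g)\sum\lambda_j\one_{B_j}\lesssim2^i|W_{i,\nu}|^{1/r}\|g\|_{L^{r'}}.
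\]
This proves \eqref{group}. From \eqref{group}, \eqref{block}, \eqref{omega}, and $\delta_X<\infty$, we obtain
\[
\Big\|\sum_j\lambda_ju_j\Big\|_X\lesssim\bigg\|\Big(\sum_i2^{is}\one_{\Omega_i}\Big)^{1/s}\bigg\|_X
\lesssim\|\ce_\kappa F\|_X\lesssim\|F\|_X,
\]
which completes Step 1).

\emph{Step 2) Self-improvement.}
By Step 1), \eqref{block} holds with $s=1$ also for $r$-blocks on cubes. Let $E_j\subset Q_j$ with $|E_j|\le2^{-K}|Q_j|$, and let $\cc_{j,k}$ and $O_{j,k}$ be given by Lemma \ref{lCZ}. Almost everywhere,
\[
K\one_{E_j}=\sum_{k=1}^K\sum_{P\in\cc_{j,k}}\one_{E_j\cap P},
\]
and $2^{(k-n)/r}\one_{E_j\cap P}$ is an $r$-block on $P\in\cc_{j,k}$. Thus
\[
K\Big\|\sum_j\lambda_j\one_{E_j}\Big\|_X\lesssim\Big\|\sum_j\lambda_jv_j\Big\|_X,
\qquad v_j:=\sum_{k=1}^K2^{-k/r}\one_{O_{j,k}}.
\]
The sum defining $v_j$ is comparable to its largest term, so
\[
\int v_j^r\lesssim\sum_{k=1}^K2^{-k}|O_{j,k}|\le K2^{-K}|Q_j|.
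\]
A second use of \eqref{block} now gives $\beta_K(X)\lesssim K^{1/r-1}2^{-K/r}$. Since $r>1$, we have $\beta_K(X)<2^{-(K+n)/r}$ for some large $K$. Hence Lemma \ref{liter} applies with some $\rho\in(1,r)$, and $r_X<r$.
\end{proof}

\section{Atomic Characterizations}\label{s3}

In this section, we prove the main theorem. For $N\in\nn$, $\phi\in\cs(\rn)$, and $f\in\cs'(\rn)$, let $p_N(\phi):=\sum_{|\alpha|\le N}\sup_x(1+|x|)^N|\partial^\alpha\phi(x)|$ and
\[
\cm_Nf(x):=\sup\{|f*\phi_t(y)|:\ p_N(\phi)\le1,\ t>0,\ |x-y|<t\}.
\]
This function is lower semicontinuous. Translating $\phi$ shows that, for all $x,y\in\rn$ and $t>0$,
\begin{equation}\label{peetre}
|f*\phi_t(y)|\le p_N(\phi)(1+|x-y|/t)^N\cm_Nf(x).
\end{equation}

\begin{definition}\label{dH}
Let $X$ be a BQBF space, $N\in\nn$, $r\in(1,\infty]$, $d\in\zz_+$, and $s\in(0,1]$.
\begin{enumerate}
\item[(i)] The space $H_X(\rn)$ consists of all $f\in\cs'(\rn)$ with $\|f\|_{H_X(\rn)}:=\|\cm_Nf\|_X<\infty$.
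\item[(ii)] An \emph{$(r,d)$-atom} on a ball $B$ is a function $a$ that vanishes outside $B$ and satisfies $\|a\|_{L^r}\le|B|^{1/r}$ and $\int a(x)x^\alpha\,dx=0$ for $|\alpha|\le d$.
\item[(iii)] The space $H^{X,r,d,s}(\rn)$ consists of all $f\in\cs'(\rn)$ with
\[
\|f\|_{H^{X,r,d,s}(\rn)}:=\inf\bigg\|\Big(\sum_j\lambda_j^s\one_{B_j}\Big)^{1/s}\bigg\|_X<\infty,
\]
where the infimum is over all representations $f=\sum_{j\in\nn}\lambda_ja_j$ in $\cs'(\rn)$ with $(r,d)$-atoms $a_j$ on balls $B_j$.
\end{enumerate}
\end{definition}

The space in (iii) and its quasi-norm are those of \cite[Definition 4.3.15]{LYH}. We have only moved the factor $\|\one_{B_j}\|_X^{-1}$ from the atom to its coefficient.

\begin{theorem}\label{tmain}
Let $X$ be any BQBF space, $r\in(1,\infty]$, $d\in\zz_+$, $s\in(0,1]$, and $N\ge n+d+2$. Then the following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] $H_X(\rn)=H^{X,r,d,s}(\rn)$ with equivalent quasi-norms;
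\item[\rm(ii)] for all finite families of coefficients $\lambda_j$ and $(r,d)$-atoms $a_j$ on balls $B_j$,
\begin{equation}\label{rec}
\bigg\|\cm_N\Big(\sum_j\lambda_ja_j\Big)\bigg\|_X\lesssim\bigg\|\Big(\sum_j\lambda_j^s\one_{B_j}\Big)^{1/s}\bigg\|_X;
\end{equation}
\item[\rm(iii)] $d+1>\delta_X$, and either $r=\infty$ or $r>r_X$.
\end{enumerate}
The implications {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)} hold for every $N\in\nn$.
\end{theorem}

Together with Proposition \ref{pscalar}, this gives the following conclusion.

\begin{corollary}\label{cscalar}
If $\cm^{(\theta)}$ is bounded on $X$ for some $\theta\in(0,1]$, then \eqref{main} holds with $r=\infty$ for all $d\ge\lfloor n(1/\theta-1)\rfloor$, $s\in(0,1]$, and $N\ge n+d+2$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item[(i)] Since condition (iii) is necessary, it holds whenever \cite[Theorems 3.6 and 3.7]{SHYY} or \cite[Theorem 4.3.16]{LYH} apply. For $r=\infty$, Corollary \ref{cscalar} drops hypotheses (ii) and (iii) of the latter theorem and replaces \eqref{FS} by its scalar case, with the same range of $d$.
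\item[(ii)] We have $\delta_{L^\infty}=0$ and $r_{L^\infty}=\infty$. Thus Corollary \ref{cscalar} covers $L^\infty(\rn)$, on which \eqref{FS} fails. It also covers $L^{p(\cdot)}(\rn)$ when $1/p(\cdot)$ is bounded and globally log-H\"older continuous, even if $p(\cdot)$ is unbounded. Indeed, $\cm^{(\theta)}$ is then bounded for $\theta<\inf p(\cdot)$ by \cite{DHHMS}.
\item[(iii)] The scalar inequality is not necessary either. Let $X:=L^p_v(\rn)$ with $p\in(0,\infty)$ and a positive doubling weight $v$. The set $\{\ce_kF>\lambda\}$ is covered by the cubes $2^{k+1}P$ with $e_P(F)>\lambda$. By the Vitali lemma, its $v$-measure is at most $C^{k+1}v(\{|F|>\lambda\})$, and so $\delta_X<\infty$. This agrees with \cite{ST}. On the other hand, no $\cm^{(\theta)}$ is bounded on $X$ unless $v\in A_\infty$.
\end{enumerate}
\end{remark}

We prepare the proof of Theorem \ref{tmain} in three subsections. We twice use the following fact, which follows by scaling from the equivalence of norms on polynomials of degree at most $d$.
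\begin{enumerate}
\item[(P)] If $B$ is a ball and $g\in L^1$ vanishes outside $4B$, then there is a function $\pi$ with the same moments as $g$ up to order $d$ and with $|\pi|\le C_{(n,d)}|B|^{-1}\|g\|_{L^1}\one_B$.
\end{enumerate}

\subsection{Atomic Decomposition}

The decomposition requires nothing of $X$, and $f$ need not vanish at infinity in any sense.

\begin{proposition}\label{pdec}
Let $N\in\nn$, $d\in\zz_+$, and $s\in(0,1]$. If $f\in\cs'(\rn)$ and $\cm_Nf<\infty$ almost everywhere, then $f=\sum_j\lambda_ja_j$ in $\cs'(\rn)$, where the $a_j$ are $(\infty,d)$-atoms on balls $B_j$ and
\[
\Big(\sum_j\lambda_j^s\one_{B_j}\Big)^{1/s}\le C_{(n,N,d,s)}\cm_Nf.
\]
\end{proposition}

When $\cm_Nf$ is bounded below, a bounded remainder appears. We decompose it by moving its moments to infinity.

\begin{lemma}\label{lbdd}
If $\|g\|_{L^\infty}\le1$, then $g=C\sum_ka_k$ almost everywhere and in $\cs'(\rn)$, where the $a_k$ are $(\infty,d)$-atoms on balls $B_k$ with $\sum_k\one_{B_k}\le C$. Here $C$ depends only on $n$ and $d$.
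\end{lemma}

\begin{proof}
Splitting $g$ into boundedly many pieces, we may assume that it vanishes outside the cone $\{x:\ |x-|x|e|<|x|/8\}$ for a unit vector $e$. Let $B_0:=B(\zero,2)$ and $B_k:=B(2^ke,\frac342^k)$ for $k\ge1$. These balls have bounded overlap. For $k\ge0$, let $G_k:=g\one_{B(\zero,2^k)}$ and
\[
D_k:=B(2^ke,2^{k-1})\subset B_k\cap B_{k+1}.
\]
By (P), there is a $\pi_k$ with $|\pi_k|\lesssim\one_{D_k}$ and with the same moments as $G_k$ up to order $d$. Let $h_0:=G_0-\pi_0$ and $h_k:=(G_k-\pi_k)-(G_{k-1}-\pi_{k-1})$ for $k\ge1$. If $x$ lies in the cone and $2^{k-1}\le|x|<2^k$, then $|x-2^ke|<2^k-\frac78|x|<\frac342^k$. Hence $h_k/C$ is an $(\infty,d)$-atom on $B_k$. The partial sums $G_k-\pi_k$ are uniformly bounded and converge pointwise to $g$.
\end{proof}

The telescoping argument in the next proof is adapted from Calder\'on \cite{Cal} and Dekel et al.\ \cite{DKKP}.

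\begin{proof}[Proof of Proposition \ref{pdec}]
Let $m:=N+d+1$. Choose $\varphi\in C_{\rm c}^\infty(B(\zero,1))$ with $\int\varphi=1$ and $\int\varphi(x)x^\alpha\,dx=0$ for $0<|\alpha|<m$. Let
\[
\psi:=\varphi_{1/2}-\varphi,\quad\widetilde\psi:=\varphi_{1/2}+\varphi,\quad\Phi:=\varphi*\varphi,\quad t_k:=2^{-k},\quad v_k:=f*\widetilde\psi_{t_k}.
\]
Then all moments of $\psi$ of order less than $m$ vanish, and
\begin{equation}\label{tele}
\psi_{t_k}*v_k=f*\Phi_{t_{k+1}}-f*\Phi_{t_k}.
\end{equation}
Let $\Omega_i:=\{\cm_Nf>2^i\}$ and $I:=\{i\in\zz:\ \Omega_i\ne\rn\}$. Either $I=\zz$ or $I=\{i\ge i_0\}$ for some $i_0$. For $i\in I$, let $\varrho_i:=\operatorname{dist}(\cdot,\Omega_i^\complement)$. By \eqref{peetre},
\begin{equation}\label{basic}
|f*\phi_t(y)|\le p_N(\phi)2^i[1+\varrho_i(y)/t]^N.
\end{equation}
Since $\cm_Nf$ is finite on a dense set, $\varrho_i\downarrow0$ pointwise as $i\to\infty$. Hence $\{\varrho_i>5t_k\}$ is the disjoint union, over $l\ge i$, of the sets
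\[
V_{l,k}:=\{\varrho_{l+1}\le5t_k<\varrho_l\}.
\]
Let $W_{i,\nu}$, $R_{i,\nu}$, and $\zeta_{i,\nu}$ be given by Lemma \ref{lW} for $\Omega_i$. For $L\in\nn$, define
\[
g_i^L:=\sum_{k=-L}^{L-1}\psi_{t_k}*\big(v_k\one_{\{\varrho_i\le5t_k\}}\big),\qquad
h_{i,\nu}^L:=\sum_{k=-L}^{L-1}\psi_{t_k}*\big(v_k\zeta_{i,\nu}\one_{V_{i,k}}\big).
\]

\emph{Step 1) $|g_i^L|\lesssim2^i$.}
Fix $x$. The terms with $\varrho_i(x)\ge6t_k$ vanish at $x$. At most one $k$ satisfies $4t_k<\varrho_i(x)<6t_k$, and its term is $O(2^i)$ by \eqref{basic}. If $\varrho_i(x)\le4t_k$, the term equals $\psi_{t_k}*v_k(x)$. These $k$ are consecutive, so, by \eqref{tele}, their terms add up to a difference of two values $f*\Phi_t(x)$ with $\varrho_i(x)\le8t$. Both values are $O(2^i)$ by \eqref{basic}.

\emph{Step 2) $|h_{i,\nu}^L|\lesssim2^i\one_{W_{i,\nu}}$.}
Write $W,R,\zeta$ for $W_{i,\nu},R_{i,\nu},\zeta_{i,\nu}$. On $\frac12W$ we have $\varrho_i<\frac52R$. Thus $\zeta\one_{V_{i,k}}=0$ unless $t_k<R/2$, and so $h^L_{i,\nu}$ vanishes outside $W$. Next,
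\[
h_{i,\nu}^L(x)-\zeta(x)[g^L_{i+1}(x)-g^L_i(x)]
=\sum_{k=-L}^{L-1}\int_{V_{i,k}}\psi_{t_k}(x-y)[\zeta(y)-\zeta(x)]v_k(y)\,dy.
\]
Where an integrand is nonzero, one of $x,y$ lies in $\frac12W$ and $|x-y|<t_k$. Then $5t_k<\varrho_i(y)<\frac52R+t_k$, and hence $t_k<R$. Moreover, $|v_k|\lesssim2^i$ on $V_{i,k}$ by \eqref{basic}. So the right-hand side is at most $C2^i\sum_{t_k<R}t_k/R\lesssim2^i$ in absolute value. Now use Step 1).

\emph{Step 3) Convergence.}
Fix $i\in I$, $x_0\notin\Omega_i$, and $\phi\in\cs(\rn)$. If $\varrho_i(y)>5t_k$, then $|y-x_0|>5t_k$. Hence, by \eqref{basic} and the Taylor theorem,
\[
|v_k(y)|\lesssim2^i\Big(\frac{|y-x_0|}{t_k}\Big)^N,\qquad
\Big|\int\psi_{t_k}(x-y)\phi(x)\,dx\Big|\le\frac{C_{(\phi,x_0)}t_k^m}{(1+|y-x_0|)^{m+n+1}}.
\]
Since $m>N$, the sum of the products of these bounds over all $k$ with $t_k<|y-x_0|$ is integrable in $y$. Therefore
\[
\sum_{l\ge i}\sum_\nu\sum_{k\in\zz}\big|\big\langle\psi_{t_k}*(v_k\zeta_{l,\nu}\one_{V_{l,k}}),\phi\big\rangle\big|<\infty.
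\]
By this and Step 2), each $h^L_{l,\nu}$ converges weak-$*$ in $L^\infty$, as $L\to\infty$, to a function $h_{l,\nu}$ which is $C2^l$ times an $(\infty,d)$-atom on $W_{l,\nu}$. We may also let $L\to\infty$ termwise in the series in
\[
f*\Phi_{t_L}=f*\Phi_{t_{-L}}+g_i^L+\sum_{l\ge i}\sum_\nu h^L_{l,\nu}.
\]
Here $f*\Phi_{t_L}\to f$ in $\cs'(\rn)$ and $|f*\Phi_{t_{-L}}(x)|\lesssim2^i(1+2^{-L}|x-x_0|)^N$. Using Step 1), we obtain
\[
\Big|\langle f,\phi\rangle-\sum_{l\ge i}\sum_\nu\langle h_{l,\nu},\phi\rangle\Big|\lesssim2^i\|\phi\|_{L^1}.
\]
Thus $f=g_i+\sum_{l\ge i}\sum_\nu h_{l,\nu}$ with $\|g_i\|_{L^\infty}\lesssim2^i$.

If $I=\zz$, let $i\to-\infty$. As $\sum_{l<0}\sum_\nu|h_{l,\nu}|\lesssim1$, the series $\sum_{l,\nu}h_{l,\nu}$ converges to $f$ in $\cs'(\rn)$ in any order. If $I=\{i\ge i_0\}$, decompose $g_{i_0}$ by Lemma \ref{lbdd}. The coefficients of the additional atoms obey the required bound because $\cm_Nf>2^{i_0-1}$ everywhere. In both cases, it remains to note that
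\[
\sum_{l\in I}\sum_\nu2^{ls}\one_{W_{l,\nu}}\lesssim\sum_{l\in\zz}2^{ls}\one_{\Omega_l}\lesssim(\cm_Nf)^s.\qedhere
\]
\end{proof}

\subsection{Atomic Reconstruction}

The proofs in \cite{SHYY,LYH} estimate the maximal function of each atom and then add, which is why they need \eqref{FS}. We add first and take the supremum afterwards.

\begin{proposition}\label{prec}
Let $N\ge n+d+2$, and let $f=\sum_j\lambda_ja_j$ in $\cs'(\rn)$, where the $a_j$ are $(r,d)$-atoms on balls $B_j$. Then, with $G:=\sum_j\lambda_j\one_{B_j}\cm a_j$,
\[
\cm_Nf\le C_{(n,d)}\sum_{k=0}^\infty2^{-k(d+1)}\ce_kG.
\]
\end{proposition}

\begin{proof}
Fix $x$, and denote the series on the right, evaluated at $x$, by $\Sigma$. We first show that $|\langle f,\vartheta\rangle|\lesssim\Sigma$ whenever $\tau>0$,
\begin{equation}\label{bump}
\vartheta\in C_{\rm c}^\infty(B(x,\tau)),\quad\text{and}\quad|\partial^\alpha\vartheta|\le\tau^{-n-|\alpha|}\ \text{ for }|\alpha|\le d+1.
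\end{equation}
Let $Q$ be the cube with center $x$ and edge length $6\tau$. Only the balls $B_j$ meeting $B(x,\tau)$ contribute. Such a ball, of radius $r_j$, contains a ball of radius $\min\{r_j,\tau\}$ lying in $B(x,3\tau)$. Hence there are $k_j\in\zz_+$ and $P_j\in\cd_{k_j}(Q)$ with
\[
P_j\subset B_j\cap B(x,3\tau)\quad\text{and}\quad2^{-k_j}\sim\min\{r_j/\tau,1\}.
\]
If $r_j\le\tau$, the vanishing moments of $a_j$ give
\[
|\langle a_j,\vartheta\rangle|\lesssim r_j^{d+1}\tau^{-n-d-1}\|a_j\|_{L^1}\lesssim(r_j/\tau)^{n+d+1}\inf_{B_j}\cm a_j.
\]
If $r_j>\tau$, then $|\langle a_j,\vartheta\rangle|\le\tau^{-n}\int_{B(x,3\tau)}|a_j|\lesssim\inf_{B(x,3\tau)}\cm a_j$. In both cases,
\[
|\langle a_j,\vartheta\rangle|\lesssim2^{-k_j(n+d+1)}\inf_{P_j}\cm a_j.
\]
For each $P\in\cd(Q)$, we have $\sum_{\{j:\,P_j=P\}}\lambda_j\inf_P\cm a_j\le e_P(G)$. Therefore
\[
|\langle f,\vartheta\rangle|\lesssim\sum_{k=0}^\infty2^{-k(n+d+1)}\sum_{P\in\cd_k(Q)}e_P(G)\le\Sigma.
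\]

Now let $p_N(\phi)\le1$ and $|x-y|<t$. Take $\chi_0\in C_{\rm c}^\infty(B(\zero,2))$ equal to $1$ on $B(\zero,1)$, and let $\chi_m:=\chi_0(2^{-m}\cdot)-\chi_0(2^{1-m}\cdot)$ for $m\ge1$. Then $\phi_t(y-\cdot)=\sum_{m\ge0}\vartheta_m$ in $\cs(\rn)$, where $\vartheta_m:=\chi_m((\cdot-x)/t)\phi_t(y-\cdot)$. For $|\alpha|\le d+1$,
\[
|\partial^\alpha\vartheta_m|\lesssim2^{-m(n+d+2)}t^{-n-|\alpha|}\lesssim2^{-m}(2^{m+1}t)^{-n-|\alpha|}.
\]
So $2^m\vartheta_m/C$ satisfies \eqref{bump} with $\tau=2^{m+1}t$. Summing in $m$ gives $|f*\phi_t(y)|\lesssim\Sigma$.
\end{proof}

\subsection{Necessity of the Moment Condition}

We now turn to the converse direction.

\begin{proposition}\label{pnec}
Let $N\in\nn$. If \eqref{rec} holds for $(\infty,d)$-atoms, then $\delta_X<d+1$.
\end{proposition}

The difficulty is that different atoms may cancel one another. To avoid this, we use derivatives of one nonnegative function. Controlling a function by maximal functions of its derivatives is an idea from the theory of Hardy--Sobolev spaces; see Miyachi \cite{Mi}. Let $D:=n+d+1$.

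\begin{lemma}\label{llow}
Let $N\in\nn$. For any finite family of balls $B_j=B(x_j,r_j)$, there are $(\infty,d)$-atoms $a_j^\alpha$ on $B_j$, indexed by $|\alpha|=d+1$, such that, for all coefficients $\lambda_j$, $x\in\rn$, and $t>0$,
\[
\sum_{\{j:\ B_j\subset B(x,t)\}}\lambda_j\Big(\frac{r_j}t\Big)^D
\lesssim\sum_{|\alpha|=d+1}\cm_N\Big(\sum_j\lambda_ja_j^\alpha\Big)(x)+\sum_j\lambda_j\one_{B_j}(x).
\]
The implicit constant depends only on $n$, $d$, and $N$.
\end{lemma}

\begin{proof}
Fix a nonzero $\psi\in C_{\rm c}^\infty(B(\zero,1))$ with $\psi\ge0$ and $|\partial^\alpha\psi|\le1$ for $|\alpha|=d+1$. Then $a_j^\alpha:=(\partial^\alpha\psi)((\cdot-x_j)/r_j)$ is an $(\infty,d)$-atom on $B_j$. Fix $x$, and let $f_\alpha:=\sum_j\lambda_ja_j^\alpha$, $\Lambda:=\sum_j\lambda_j\one_{B_j}(x)$, and
\[
u:=\sum_{\{j:\ x\notin B_j\}}\lambda_jr_j^{d+1}\psi\Big(\frac{\cdot-x_j}{r_j}\Big).
\]
We have $\|\partial^\alpha u-f_\alpha\|_{L^\infty}\le\Lambda$, and so $\cm_N(\partial^\alpha u)$ will be replaceable by $\cm_Nf_\alpha$ in the following sense: for any fixed $\phi\in\cs(\rn)$ and all $t>0$,
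\begin{equation}\label{swap}
|(\partial^\alpha u)*\phi_t(x)|\le p_N(\phi)\cm_Nf_\alpha(x)+\|\phi\|_{L^1}\Lambda.
\end{equation}
Since $u$ vanishes near $x$, the Taylor formula reads
\[
u(x-z)=(d+1)\sum_{|\alpha|=d+1}\frac{(-z)^\alpha}{\alpha!}\int_0^1(1-\tau)^d\partial^\alpha u(x-\tau z)\,d\tau.
\]
Take $\Phi\in C_{\rm c}^\infty(\rn)$ with $\Phi\ge\one_{B(\zero,1)}$, and let $\Phi^\alpha(z):=(-z)^\alpha\Phi(z)$. Integrating against $\Phi_t(z)$ and using \eqref{swap}, we obtain
\begin{align*}
u*\Phi_t(x)&=(d+1)t^{d+1}\sum_{|\alpha|=d+1}\frac1{\alpha!}\int_0^1(1-\tau)^d(\partial^\alpha u)*(\Phi^\alpha)_{\tau t}(x)\,d\tau\\
&\lesssim t^{d+1}\Big[\sum_{|\alpha|=d+1}\cm_Nf_\alpha(x)+\Lambda\Big].
\end{align*}
By positivity, $u*\Phi_t(x)\gtrsim t^{-n}\sum\lambda_jr_j^D$, where the sum is over all $j$ with $x\notin B_j\subset B(x,t)$. The balls with $x\in B_j\subset B(x,t)$ contribute at most $\Lambda$ to the left-hand side of the lemma.
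\end{proof}

\begin{proof}[Proof of Proposition \ref{pnec}]
Fix a dyadic grid $\cd$. For $Q\in\cd$, $k\in\zz_+$, and $F\in X$, let
\[
A_k(Q,F):=2^{-kD}\sum_{P\in\cd_k(Q)}e_P(F),
\]
and define
\[
T_kF:=\sup_{Q\in\cd}A_k(Q,F)\one_Q,\qquad SF:=\sup_{Q\in\cd}\sum_{k=0}^\infty A_k(Q,F)\one_Q.
\]

\emph{Step 1) $\|SF\|_X\le C_0\|F\|_X$ for some $C_0$.}
For a nonempty finite family $\mathcal P\subset\cd$ of cubes with $e_P(F)>0$, let
\[
S_{\mathcal P}F:=\sup_{Q\in\cd}\one_Q\sum_{P\in\mathcal P,\,P\subset Q}\Big[\frac{l(P)}{l(Q)}\Big]^De_P(F).
\]
These functions increase to $SF$ as $\mathcal P$ increases, so it suffices to bound them uniformly. Choose $i_0$ with $2^{i_0}<\min_{P\in\mathcal P}e_P(F)$. For $i\ge i_0$, let $\mathcal R_i$ consist of the maximal cubes of $\{P\in\mathcal P:\ e_P(F)>2^i\}$. Only finitely many $\mathcal R_i$ are nonempty, and, almost everywhere,
\begin{equation}\label{coef}
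\sum_i\sum_{R\in\mathcal R_i}2^i\one_R\le\Big(\sum_i\sum_{R\in\mathcal R_i}2^{is}\one_R\Big)^{1/s}\lesssim|F|.
\end{equation}
A cube $P\in\mathcal P$ with $2^i<e_P(F)\le2^{i+1}$ lies in some $R\in\mathcal R_i$. Also, $\sum_{P\in\cd(R)}l(P)^D\le2l(R)^D$ for every cube $R$. Separating the cases $R\subset Q$ and $R\supsetneq Q$, we find that, for $x\in Q\in\cd$,
\[
\sum_{P\in\mathcal P,\,P\subset Q}\Big[\frac{l(P)}{l(Q)}\Big]^De_P(F)
\le4\sum_i\sum_{R\in\mathcal R_i,\,R\subset Q}2^i\Big[\frac{l(R)}{l(Q)}\Big]^D+4\sum_i\sum_{R\in\mathcal R_i}2^i\one_R(x).
\]
Apply Lemma \ref{llow}, with $t:=2\sqrt n\,l(Q)$, to the balls $B_R$ and coefficients $2^i$, indexed by the pairs $(i,R)$. The resulting sums of atoms $f_\alpha$ do not depend on $Q$ or $x$, and so $S_{\mathcal P}F\lesssim\sum_\alpha\cm_Nf_\alpha+|F|$ almost everywhere. By \eqref{rec} and \eqref{coef}, $\|\cm_Nf_\alpha\|_X\lesssim\|F\|_X$. This completes Step 1).

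\emph{Step 2) Self-improvement.}
For $P\in\cd$, we have $A_l(P,F)\le e_P(T_lF)$. Since $T_lF\le SF$,
\[
A_{k+l}(Q,F)=2^{-kD}\sum_{P\in\cd_k(Q)}A_l(P,F)\le A_k(Q,T_lF)\le A_k(Q,SF).
\]
Thus $T_{k+l}F\le T_k(T_lF)$. Taking $l=K-k$ and summing over $0\le k\le K$, we also get
\[
(K+1)T_KF\le S(SF).
\]
Fix an integer $K\ge2C_0^2$. Then $\|T_KF\|_X\le\frac12\|F\|_X$, while $\|T_kF\|_X\le C_0\|F\|_X$ for all $k$. Consequently, $\|T_kF\|_X\le2C_02^{-k/K}\|F\|_X$ for all $k\in\zz_+$. We may use the same $C_0$ and $K$ for all $2^n$ grids.

Finally, given any cube $Q$, take $Q'\supset Q$ in a dyadic grid with $l(Q')\le6l(Q)$. Each $P\in\cd_k(Q)$ contains a cube of $\cd_{k+4}(Q')$, and hence
\[
2^{-kn}\sum_{P\in\cd_k(Q)}e_P(F)\le2^{4D}2^{k(d+1)}A_{k+4}(Q',F).
\]
It follows that $\|\ce_kF\|_X\lesssim2^{k(d+1-1/K)}\|F\|_X$, and so $\delta_X<d+1$.
\end{proof}

With these preparations, we can prove the main theorem.

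\begin{proof}[Proof of Theorem \ref{tmain}]
The implication (i)$\Rightarrow$(ii) is immediate.

Assume (ii), with any $N\in\nn$. Every $(\infty,d)$-atom is an $(r,d)$-atom, so $\delta_X<d+1$ by Proposition \ref{pnec}. Let $r<\infty$, and let $b_j$ be finitely many $r$-blocks on balls $B_j$. By (P), there are $\pi_j$ with $|\pi_j|\lesssim\one_{B_j}$ such that $(b_j-\pi_j)/C$ is an $(r,d)$-atom on $B_j$. The function $f:=\sum_j\lambda_j(b_j-\pi_j)$ lies in $L^r$, and hence $|f|\lesssim\cm_Nf$ almost everywhere. Therefore
\[
\sum_j\lambda_jb_j\lesssim\cm_Nf+\sum_j\lambda_j\one_{B_j}.
\]
Thus \eqref{rec} implies \eqref{block}, and Theorem \ref{tblock}(ii) gives $r>r_X$. This proves (iii).

Assume (iii). Proposition \ref{pdec} shows that $\|f\|_{H^{X,r,d,s}(\rn)}\lesssim\|f\|_{H_X(\rn)}$. Conversely, let $f$ and $G$ be as in Proposition \ref{prec}. Since $d+1>\delta_X$, that proposition and \eqref{AR} give $\|\cm_Nf\|_X\lesssim\|G\|_X$. If $r=\infty$, then $G\le\sum_j\lambda_j\one_{B_j}$. If $r_X<r<\infty$, then $\one_{B_j}\cm a_j/C$ is an $r$-block on $B_j$, and Theorem \ref{tblock}(i) applies. In both cases, $\|G\|_X\lesssim\|(\sum_j\lambda_j^s\one_{B_j})^{1/s}\|_X$. Taking the infimum over all representations of $f$ yields (i).
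\end{proof}

\section{Fefferman--Stein Vector-Valued Inequalities}\label{s4}

In this section, we determine the exact role of \eqref{FS}.

\begin{theorem}\label{tFS}
For any BQBF space $X$, the following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] \eqref{FS} holds for some $0<\theta<s\le1$;
\item[\rm(ii)] $r_X<\infty$;
\item[\rm(iii)] \eqref{main} holds for some $r\in(1,\infty)$, $d\in\zz_+$, $s\in(0,1]$, and $N\in\nn$.
\end{enumerate}
\end{theorem}

\begin{remark}
When a power of $X$ is a ball Banach function space, the implication (i)$\Rightarrow$(iii) is essentially a consequence of \cite{SIN} and \cite{SHYY}. The new points are the converse and the absence of convexity. Our proof of (i)$\Rightarrow$(ii) uses sparse families and an iteration, as does \cite{SIN}. Our proof of (ii)$\Rightarrow$(i) is a vector-valued version of Lerner's iteration of the median maximal operator \cite{Le1}, carried out with a covering argument of Krylov--Safonov type.
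\end{remark}

\begin{proof}[Proof of Theorem \ref{tFS}]
By Theorem \ref{tmain}, (iii) implies (ii). By the same theorem and Proposition \ref{pscalar}, (i) and (ii) together imply (iii). It remains to show that (i) and (ii) are equivalent.

Assume (i), and let $Y:=X^{1/s}$. Let the $P_j$ be cubes or balls, and let $G_j\subset P_j$ satisfy $|G_j|\ge c|P_j|$. Then \eqref{FS}, with $f_j:=\lambda_j^{1/s}\one_{G_j}$, gives
\begin{equation}\label{major}
\Big\|\sum_j\lambda_j\one_{P_j}\Big\|_Y\le C_{(c)}\Big\|\sum_j\lambda_j\one_{G_j}\Big\|_Y.
\end{equation}
In particular, $Y$ has the dilation property. Let $k_l:=l(n+1)$, and let $E\subset Q$ be as in Lemma \ref{lCZ} with $K:=k_L$. Put $O_0:=\emptyset$. For $1\le l\le L$ and $P\in\cc_{k_l}$, let $G_P:=P\setminus O_{k_{l-1}}$. These sets are disjoint subsets of $Q$. The cubes of $\cc_{k_{l-1}}$ that meet $P$ lie in $P$, so
\[
|P\cap O_{k_{l-1}}|\le2^{k_{l-1}}|E\cap P|\le|P|/2.
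\]
Since $L\one_E\le\sum_{l=1}^L\sum_{P\in\cc_{k_l}}\one_P$ almost everywhere, \eqref{major} gives $\beta_{k_L}(Y)\lesssim1/L$. This is less than $1$ for large $L$, and hence $r_Y<\infty$ by Lemma \ref{liter}.

Fix $r\in(r_Y,\infty)$. If $b_j$ is an $r$-block on $B_j$, then $b_j^s$ is an $(r/s)$-block on $B_j$. By Theorem \ref{tblock}(i), applied to $Y$,
\[
\Big\|\sum_j\lambda_jb_j\Big\|_X^s\le\Big\|\sum_j\lambda_j^sb_j^s\Big\|_Y\lesssim\Big\|\sum_j\lambda_j^s\one_{B_j}\Big\|_Y.
\]
This is \eqref{block} for $X$. As $\delta_X<\infty$ by Proposition \ref{pscalar}, Theorem \ref{tblock}(ii) yields $r_X<r$.

Now assume (ii). Write $\one_{B_j}=\one_{E_j}+\one_{B_j\setminus E_j}$ in a finite sum. For small $\eta$, \eqref{dr} allows the first part to be absorbed, and so
\[
\Big\|\sum_j\lambda_j\one_{B_j}\Big\|_X\lesssim\Big\|\sum_j\lambda_j\one_{B_j\setminus E_j}\Big\|_X
\quad\text{whenever }|E_j|\le\eta|B_j|.
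\]
Taking for $E_j$ a thin outer shell of $B_j$ and iterating, we obtain \eqref{dil}. Hence \eqref{dr} also holds for cubes. Absorbing again, we find a $\gamma\in(0,1)$ such that \eqref{major} holds in $X$, for cubes, with $c=\gamma$.

Fix a dyadic grid $\cd$. For a set $G$ of finite measure, let $G^+$ be the union of the parents of the maximal cubes $P\in\cd$ with $|G\cap P|>\gamma|P|$. Then $G^+$ has finite measure and, by the preceding paragraph,
\begin{equation}\label{plus}
\Big\|\sum_j\lambda_j\one_{G_j^+}\Big\|_X\le C_1\Big\|\sum_j\lambda_j\one_{G_j}\Big\|_X.
\end{equation}
These parents cover almost all of $G$, and $G$ has density at most $\gamma$ in each of them. If $Q\in\cd$ and $Q\not\subset G^+$, then the parents that meet $Q$ lie in $Q$. Summing over the maximal ones gives $|G\cap Q|\le\gamma|G^+\cap Q|$. Let $G^{(1)}:=G^+$ and $G^{(m+1)}:=(G^{(m)})^+$. These sets increase with $m$, and so
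\begin{equation}\label{ink}
|G\cap Q|\le\gamma^m|Q|\quad\text{if }Q\in\cd\text{ and }Q\not\subset G^{(m)}.
\end{equation}

For a bounded $f\ge0$ with bounded support, let $f^{(m)}:=\sum_{i\in\zz}2^i\one_{\{f>2^i\}^{(m)}}$. By \eqref{plus},
\begin{equation}\label{fm}
\Big\|\sum_jf_j^{(m)}\Big\|_X\le2C_1^m\Big\|\sum_jf_j\Big\|_X.
\end{equation}
Let $x\in Q\in\cd$. If $2^i>f^{(m)}(x)$, then $x\notin\{f>2^i\}^{(m)}$. Hence \eqref{ink} gives $|\{y\in Q:\ f(y)>2f^{(m)}(x)\}|\le\gamma^m|Q|$. Integrating the decreasing rearrangement of $f\one_Q$, we obtain
\[
\frac1{|Q|}\int_Qf^\theta\le\sum_{m=1}^\infty\gamma^{m-1}\big[2f^{(m)}(x)\big]^\theta
\lesssim\Big[\sum_{m=1}^\infty\gamma^{m/(2\theta)}f^{(m)}(x)\Big]^\theta.
\]
Choose $\theta\in(0,1)$ with $C_1\gamma^{1/(2\theta)}<1$. Then \eqref{fm} and \eqref{AR} prove \eqref{FS}, with $s=1$, for the maximal operator of $\cd$. Summing over the $2^n$ grids and approximating general $|f_j|$ from below, we obtain (i).
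\end{proof}

\section{Generalized Herz--Hardy Spaces}\label{s5}

In this section, we apply Theorem \ref{tmain} to generalized Herz spaces, first local and then global. Let $\omega\in M(\mathbb R_+)$. This means that $\omega$ is positive on $(0,\infty)$ and that, for some real $\alpha$ and $\beta$, $\omega(t)t^{-\alpha}$ is almost increasing and $\omega(t)t^{-\beta}$ is almost decreasing. Let $\underline m$ be the supremum of such $\alpha$ and $\overline M$ the infimum of such $\beta$. In terms of Matuszewska--Orlicz indices \cite[Lemma 1.1.10]{LYH},
\[
\underline m=\min\{m_0(\omega),m_\infty(\omega)\},\qquad\overline M=\max\{M_0(\omega),M_\infty(\omega)\}.
\]
For $p,q\in(0,\infty)$ and $U_k:=B(\zero,2^k)\setminus B(\zero,2^{k-1})$, the local and the global generalized Herz spaces are defined by
\[
\|f\|_{\Kl}:=\Big\{\sum_{k\in\zz}[\omega(2^k)]^q\|f\one_{U_k}\|_{L^p}^q\Big\}^{1/q},\qquad
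\|f\|_{\Kg}:=\sup_{\xi\in\rn}\|f(\cdot+\xi)\|_{\Kl}.
\]
The first is a BQBF space if $m_0(\omega)>-n/p$, and the second is one if, in addition, $M_\infty(\omega)<0$; see \cite[Section 1.2]{LYH}. When $\underline m>-n/p$, let
\[
\delta_*:=\max\Big\{0,\ \frac np-n,\ \overline M+\frac np-n\Big\},\qquad
r_*:=\max\Big\{1,\ p,\ \frac n{\underline m+n/p}\Big\}.
\]
Below, $r\in(1,\infty]$, $d\in\zz_+$, $s\in(0,1]$, and $N\ge n+d+2$.

\begin{theorem}\label{tloc}
Let $X:=\Kl$ with $m_0(\omega)>-n/p$. Then \eqref{main} holds if and only if
\[
m_\infty(\omega)>-n/p,\qquad d\ge\lfloor\delta_*\rfloor,\qquad\text{and}\qquad r>r_*.
\]
\end{theorem}

For the upper bounds of the indices, we use the following results, which are \cite[Lemma 1.8.4 and Theorem 4.3.3]{LYH}.

\begin{lemma}\label{lLYH}
Let $X:=\Kl$ with $\underline m>-n/p$.
\begin{enumerate}
\item[\rm(i)] If $0<\theta<\min\{p,n/(\overline M+n/p)\}$, then $\cm^{(\theta)}$ is bounded on $X$.
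\item[\rm(ii)] If $r>r_*$, $0<s<\min\{1,p,q,n/(\overline M+n/p)\}$, and $d\ge\lfloor n(1/s-1)\rfloor$, then \eqref{main} holds for all large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tloc}]
Let $w(t):=\omega(t)t^{n/p}$, and note that $w(t)\sim w(\tau)$ when $t\sim\tau$.

We first show that $\delta_X<\infty$ forces $\underline m>-n/p$. For some $\kappa$ depending only on $n$, we have $\ce_\kappa\one_{U_l}\ge2^{-\kappa n}$ on $B(\zero,2^l)$. If $\delta_X<\infty$, it follows that, for some $C>1$ and all $l\in\zz$,
\[
\sigma_l:=\sum_{j\le l}[w(2^j)]^q\le C[w(2^l)]^q=C(\sigma_l-\sigma_{l-1}).
\]
Hence $\sigma_{l-1}\le(1-1/C)\sigma_l$, and so $[w(2^{l-k})]^q\le C(1-1/C)^k[w(2^l)]^q$ for all $k\in\zz_+$. Thus $w(t)t^{-\varepsilon}$ is almost increasing for some $\varepsilon>0$, that is, $\underline m>-n/p$.

Now let $\underline m>-n/p$. By Theorem \ref{tmain}, it suffices to prove that $\delta_X=\delta_*$ and $r_X=r_*$. Lemma \ref{lLYH}(i) and Proposition \ref{pscalar} give $\delta_X\le\delta_*$. Lemma \ref{lLYH}(ii) and the necessity in Theorem \ref{tmain} give $r_X\le r_*$.

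Conversely, suppose that \eqref{ddelta} holds with $\delta$ and \eqref{dr} holds with $\rho$. If $P\in\cd_k(Q)$, then $\ce_k\one_P\ge2^{-kn}\one_Q$ almost everywhere, and so
\begin{equation}\label{test}
\|\one_Q\|_X\lesssim2^{k(n+\delta)}\|\one_P\|_X.
\end{equation}
On functions supported in $U_1$, the quasi-norm of $X$ is a multiple of that of $L^p$. Testing \eqref{test} and \eqref{dr} inside $U_1$ gives $n+\delta\ge n/p$ and $\rho\ge p$.

Next, since $\underline m>-n/p$, we have $\|\one_{[0,t)^n}\|_X\sim\|\one_{B(\zero,t)}\|_X\sim w(t)$. Taking $P:=[0,t)^n$ and $Q:=[0,2^kt)^n$ in \eqref{test}, we see that $w(t)t^{-n-\delta}$ is almost decreasing. Thus $n+\delta\ge\overline M+n/p$. Taking $B(\zero,t)\subset B(\zero,\tau)$ in \eqref{dr}, we see that $w(t)t^{-n/\rho}$ is almost increasing. Thus $n/\rho\le\underline m+n/p$. Altogether, $\delta\ge\delta_*$ and $\rho\ge r_*$.
\end{proof}

For global generalized Herz spaces, we have the following counterpart.

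\begin{theorem}\label{tglob}
Let $X:=\Kg$ with $\underline m>-n/p$ and $M_\infty(\omega)<0$. If $d\ge\lfloor\delta_*\rfloor$ and $r>r_*$, then \eqref{main} holds. If also $M_0(\omega)<0$, then these two conditions are necessary.
\end{theorem}

\begin{proof}
Apply \eqref{ddelta} and \eqref{dr} for $\Kl$ to all translates and take the supremum. This gives $\delta_X\le\delta_*$ and $r_X\le r_*$, and the sufficiency follows from Theorem \ref{tmain}.

Now let $\overline M<0$, so that $\delta_*=\max\{0,n/p-n\}$ and $r_*=\max\{1,n/(\underline m+n/p)\}$. With $w$ as above,
\[
[w(t)]^q\lesssim\|\one_{B(\zero,t)}\|_X^q\lesssim\sum_{2^l\le t}[w(2^l)]^q+t^{nq/p}\sum_{2^l>t}[\omega(2^l)]^q\lesssim[w(t)]^q.
\]
As in the preceding proof, this implies $r_X\ge r_*$.

Fix $k,L\in\nn$. Choose one cube of $\cd_k(Q)$ in each $Q\in\cd_L([0,1)^n)$, and let $F$ be the characteristic function of their union. Then $\ce_kF\ge2^{-kn}$ almost everywhere on $[0,1)^n$. For $\xi\in\rn$ and $t\ge2^{-L}$, we have $\|F\one_{B(\xi,t)}\|_{L^p}\lesssim2^{-kn/p}\min\{t,1\}^{n/p}$. For smaller $t$, we use $F\le1$. Hence $\|F\|_X\lesssim2^{-kn/p}+w(2^{-L})$. If \eqref{ddelta} holds with $\delta$, letting $L\to\infty$ gives $2^{-kn}\lesssim2^{k\delta}2^{-kn/p}$. Therefore $\delta_X\ge\delta_*$, and Theorem \ref{tmain} yields the necessity.
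\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] Both \cite[Theorem 4.3.3]{LYH} and \cite[Theorem 4.3.14]{LYH} restrict $s$ and $d$ as in Lemma \ref{lLYH}(ii). Theorems \ref{tloc} and \ref{tglob} show that every $s\in(0,1]$ is allowed and that $q$ plays no role. For example, if $p=2$, $\omega(t)=t^{-n/4}$, and $q=1/L$ with $L\in\nn$, then those results need $d\ge n(L-1)$, whereas $d=0$ suffices.
\item[(ii)] If $p,q\in[1,\infty)$ and $-n/p<\underline m\le\overline M<0$, the two Herz spaces are the local and the global generalized Morrey spaces \cite{RS}. For these spaces, whatever $d$ and $s$ are, \eqref{main} holds exactly when $r>n/(\underline m+n/p)$.
\item[(iii)] For $\Kg$ with $M_0(\omega)\ge0$, Theorem \ref{tmain} remains an exact criterion, but we have proved only the bounds $\delta_X\le\delta_*$ and $r_X\le r_*$.
\end{enumerate}
\end{remark}

\end{document}
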